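\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Degrees of interpretability and true arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Df}{\mathbb D_{\sf fin}}
\newcommand{\Dl}{\mathbb D_{\sf loc}}
\newcommand{\Dg}{\mathbb D_{\sf glob}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\N}{\mathbb N}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
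\maketitle

\begin{abstract}
In this paper, we determine the complexity of three degree structures: the finitely axiomatized theories under interpretability, the c.e.~theories under interpretability, and the c.e.~theories under local interpretability. The first-order theory of each is computably isomorphic to true arithmetic. For the first and the third, this holds in every non-trivial interval.

The proof strengthens the method of certified $\Sigma_1$-sentences to show that the degrees of finitely axiomatized theories are precomplete. We then show that every non-trivial precomplete c.e.~distributive lattice, and its lattice of c.e.~ideals, has a theory as complex as true arithmetic. This also gives the exact complexity of the degrees of interpretability over Peano Arithmetic, whose theory Shavrukov had shown to be non-arithmetical.
\end{abstract}

\section{Introduction}
In this paper, we study the first-order theories of three partial orders:
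\begin{itemize}
\item $\Df$, the degrees of interpretability of finitely axiomatized theories;
\item $\Dg$, the degrees of interpretability of c.e.~theories;
\item $\Dl$, the degrees of local interpretability of c.e.~theories.
\end{itemize}
All three are distributive lattices. Mycielski, Pudl\'ak and Stern \cite{MPS90} proved that $\Df$ and $\Dl$ are dense. Friedman \cite{Fri07} gave another proof for $\Df$. Kurahashi and Visser \cite{KV23} used certified $\Sigma_1$-sentences to obtain further results on density, suprema and infima.

Such theorems settle individual statements about the degrees, and they raise the question whether the full first-order theories can be described. We know of no published result on the decidability of any of the three. We show that all three are as complex as they could be: each is computably isomorphic to \emph{true arithmetic}, the theory of $\N=(\omega,+,\times)$.

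The argument has two parts.
\begin{itemize}
\item A certified $\Sigma_1$-sentence is a finitely axiomatized theory whose degree becomes trivial if a given computation halts. We construct a finitely axiomatized theory whose degree becomes that of \emph{whichever theory the computation outputs}. In Ershov's terminology, $\Df$ is precomplete.
\item Precompleteness alone suffices to code arithmetic in a c.e.~distributive lattice, and to recognize when the coded model is standard. This part is lattice theory and recursion theory. It therefore also applies to lattices of arithmetical sentences.
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{earlier} reviews the closest earlier work and states the main theorem. Section~\ref{basic} fixes the definitions. In Section~\ref{cert}, we prove that $\Df$ is precomplete. Section~\ref{fix} derives two lemmas on complemented elements from precompleteness. We use them in Section~\ref{ideals} to define arithmetical ideals, and in Section~\ref{coding} to code standard models. Section~\ref{degrees} eliminates the parameters and completes the proof. Sections~\ref{fix}--\ref{coding} can be read without Section~\ref{cert}.

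\section{Theorems of Nies and Shavrukov}\label{earlier}

A c.e.~Boolean algebra is \emph{effectively dense} if from any $x$ one can compute a $y\leq x$ such that $0<y<x$ whenever $x\neq 0$. Building on work with Harrington \cite{HN98}, Nies proved the following.

\begin{thm}[Nies \cite{Nie00}]
True arithmetic can be interpreted in the theory of the lattice of c.e.~ideals of any effectively dense c.e.~Boolean algebra.
\end{thm}

Let $\Sigma_n/T$ be the lattice of $\Sigma_n$-sentences modulo provable equivalence in $T$. For a c.e.~extension $T$ of $\PA$ in the language of arithmetic, let $\mathbb D_T$ be the lattice of degrees of interpretability of the c.e.~extensions of $T$ in that language. Its study goes back to \v{S}vejdar \cite{Sve78} and Lindstr\"om; see \cite{Lin97}. By applying Nies's theorem and adapting its proof, Shavrukov obtained the following.

\begin{thm}[Shavrukov \cite{Sha10}]
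The first-order theories of $\Sigma_n/\PA$, for $n\geq1$, and of $\mathbb D_{\PA}$ are not arithmetical.
\end{thm}

His paper also treats other base theories and diagonalizable algebras. We take from Nies and Shavrukov the plan of finding a Boolean algebra in the lattice and quantifying over its ideals. The idea of excluding non-standard models by defining $\Sigma_n$-ideals, by induction on $n$, comes from \cite{HN98,Nie00}. Our proofs do not use the two theorems above.

There are three difficulties to overcome. First, an arbitrary theory contains no arithmetic in which to carry out self-reference. Second, the exact complexity requires a first-order way to discard unintended parameters. Third, the orderings of $\Dl$ and $\Dg$ are not c.e., so Rosser-style arguments cannot be applied to arbitrary parameters.

An interval $[a,b]$ is \emph{non-trivial} if $a<b$. The whole lattice counts as an interval.

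\begin{thm}[Main Theorem]\label{main}
The first-order theory of each of the following partial orders is computably isomorphic to true arithmetic:
\begin{enumerate}[1.]
\item every non-trivial interval of $\Df$;
\item every non-trivial interval of $\Dl$;
\item $\Dg$;
\item every non-trivial interval of $\Sigma_n/T$, for $n\geq 1$ and $T$ a c.e.~extension of Elementary Arithmetic $\EA$;
\item every non-trivial interval of $\mathbb D_T$, for $T$ a c.e.~extension of $\PA$.
\end{enumerate}
\end{thm}

Item (3) does not extend to all intervals. In $\Dg$, the theory of an infinite set covers the least degree \cite[Section 8]{KV23}.

\section{Basic Definitions}\label{basic}

A \emph{theory} has a finite signature and a c.e.~set of axioms. We replace function symbols by their graphs where convenient, and we allow inconsistent theories. A theory is \emph{finite} if it is given by finitely many axioms.

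Interpretations may be many-dimensional, may use parameters, and need not preserve identity. They may also be \emph{piecewise}: the domain may be a finite disjoint union of definable sets of tuples. Thus a theory with a finite model is interpretable in every theory. We write $U\rhd V$ if $U$ interprets $V$. We say that $U$ \emph{locally} interprets $V$ if it interprets every finite subtheory of $V$. In all degree structures, the interpreting theory is the higher one.

We use the two operations of \cite[Section 3]{KV23}, in a different notation. The theory $U\sqcup V$ says that the domain has two non-empty parts, one satisfying $U$ and the other $V$. The theory $U\sqcap V$ has a fresh $0$-ary predicate $P$, and says that $U$ holds if $P$, and that $V$ holds otherwise. These are the supremum and the infimum in each of $\Df$, $\Dg$ and $\Dl$. A case distinction on $P$ gives
\[(U\sqcap V)\sqcup W\rhd(U\sqcup W)\sqcap(V\sqcup W),\]
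so the three lattices are distributive.

\begin{defn}
A \emph{numbered lattice} is a distributive lattice with $0$ and $1$ whose elements are named by the natural numbers, called \emph{codes}, in such a way that $\sqcup$ and $\sqcap$ are computable on codes. It is \emph{c.e.}, or \emph{arithmetical}, if $\leq$ is so on codes. A subset is $\Sigma_n$ if the set of all codes of its members is $\Sigma_n$.

A numbered lattice is \emph{precomplete} \cite{Ers73} if for every partial computable $\psi$ there is a total computable $f$ such that $f(n)$ and $\psi(n)$ name the same element whenever $\psi(n)$ converges.
\end{defn}

Precompleteness passes to the dual lattice and to homomorphic images, with the same codes. Visser \cite{Vis80} showed that $\Sigma_n/T$ is precomplete for $n\geq 1$ and $T\supseteq\EA$. See \cite{AS21} for this result and for further background on c.e.~lattices.

\begin{defn}
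Let $L$ be a c.e.~lattice. An \emph{envelope} of $L$ is an arithmetical lattice $H$ that contains $L$ as a sublattice with the same bounds, with a computable translation of $L$-codes into $H$-codes, such that:
\begin{enumerate}[{\sf E}1.]
\item the relation $x\leq u$, for $x\in L$ and $u\in H$, is c.e.;
\item if $x\in L$ and $x\leq u\sqcup u'$, then $x\leq y\sqcup y'$ for some $y,y'\in L$ with $y\leq u$ and $y'\leq u'$.
\end{enumerate}
The envelope is \emph{dense} if, in addition:
\begin{enumerate}[{\sf E}1.]\setcounter{enumi}{2}
\item whenever $u\not\leq v$, there is an $x\in L$ with $x\leq u$ and $x\not\leq v$.
\end{enumerate}
\end{defn}

\begin{ex}\label{envelopes}
Both $L$ and the lattice of c.e.~ideals of $L$ are dense envelopes of $L$.

The lattice $\Df$ is c.e., and both $\Dg$ and $\Dl$ are envelopes of it. Indeed, an interpretation of a finite theory is verified by a single proof, which uses finitely many axioms. The envelope $\Dl$ is dense by the definition of local interpretability. The envelope $\Dg$ is not.
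\end{ex}

An element of $[a,b]$ is \emph{complemented} if it has a complement in $[a,b]$. The complemented elements form a Boolean algebra $C(a,b)$, and we write $\neg x$ for the complement of $x$. The words \emph{non-zero} and \emph{disjoint} refer to the least element of the interval under discussion. We write $X\vee Y$ for the join of two ideals.

\section{Certified Computations}\label{cert}

We use a relational version of the theories-of-a-number of \cite{Vis17,KV23}. The finite theory {\sf Num} says that $\leq$ is a linear order with a least element $0$ and a greatest element, and that every element other than the greatest has an immediate successor. It has ternary relations {\sf Add} and {\sf Mul} satisfying the following, where $y'$ is the successor of $y$:
\begin{align*}
&{\sf Add}(x,0,z)\leftrightarrow z=x, && {\sf Add}(x,y',z)\leftrightarrow\exists u\,({\sf Add}(x,y,u)\wedge z=u'),\\
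&{\sf Mul}(x,0,z)\leftrightarrow z=0, && {\sf Mul}(x,y',z)\leftrightarrow\exists u\,({\sf Mul}(x,y,u)\wedge{\sf Add}(u,x,z)).
\end{align*}
A finite model of {\sf Num} is a segment $\{0,\dots,v\}$ with the true graphs of addition and multiplication. An infinite model has $\omega$, with the true graphs, as an initial segment.

Every c.e.~relation $R$ is defined in $\N$ by a formula $R^*(\vec x)=\exists u\,\delta_R(\vec x,u)$, where $\delta_R$ is in the signature of {\sf Num} and all its quantifiers are bounded by variables (cf.~\cite[Section 2]{KV23}). Such bounded formulas are absolute for initial segments. Hence:
\begin{itemize}
\item in an infinite model of {\sf Num}, $R^*(\vec m)$ holds whenever $R(\vec m)$ is true;
\item in $\{0,\dots,v\}$, $R^*(\vec m)$ holds iff $R(\vec m)$ is true with a witness $u\leq v$.
\end{itemize}

We combine this with a satisfaction predicate, in the manner of Craig and Vaught \cite{CV58}. The point is that the predicate only has to handle the subformulas of one sentence. It is then definable in every model of that sentence.

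\begin{thm}[Certified Computation Theorem]\label{precomplete}
$\Df$ is precomplete.
\end{thm}

\begin{proof}
Every finite theory is, effectively, mutually interpretable with a sentence about one binary relation $E$ \cite[Section 5.5]{Hod93}. So let $\psi$ be a partial computable function whose values are such sentences, written with $\neg$, $\wedge$ and $\exists$.

Consider the c.e.~relations
\begin{align*}
&{\sf Eq}(n,p,i,j),\quad {\sf At}(n,p,i,j),\quad {\sf Neg}(n,p,q),\\
&{\sf And}(n,p,q,r),\quad {\sf Ex}(n,p,i,q),\quad {\sf Top}(n,p).
\end{align*}
Each says that $\psi(n)$ converges and that $p$ codes a subformula $\chi_p$ of $\psi(n)$. They say, respectively, that $\chi_p$ is $v_i=v_j$, is $E(v_i,v_j)$, is $\neg\chi_q$, is $\chi_q\wedge\chi_r$, is $\exists v_i\,\chi_q$, and is $\psi(n)$ itself. For a given $n$, there are finitely many true instances, which we call the \emph{$n$-facts}. Let ${\sf Done}(n,t)$ say that $\psi(n)$ converges and that $t$ bounds the arguments of, and a witness for, every $n$-fact. This relation is c.e.~too.

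We define a finite theory $W_n$, effectively in $n$. Its domain is divided into numbers, objects and assignments. There is a binary relation $E$ on objects. There is a function $\val$ taking an assignment and a number to an object, and a relation $\Sat$ between assignments and numbers. Write $s\approx_i s'$ if $\val(s,j)=\val(s',j)$ for all $j\neq i$. The axioms are as follows.
\begin{enumerate}[{\sf W}1.]
\item The numbers satisfy {\sf Num}. There is a number $\num n$ with exactly $n$ predecessors, and $\exists t\,{\sf Done}^*(\num n,t)$.
\item There is an assignment. For all $s$, $i$ and every object $x$, there is an $s'\approx_i s$ with $\val(s',i)=x$.
\item The universal closures of
\begin{align*}
{\sf Eq}^*(\num n,p,i,j)&\to(\Sat(s,p)\leftrightarrow\val(s,i)=\val(s,j)),\\
{\sf At}^*(\num n,p,i,j)&\to(\Sat(s,p)\leftrightarrow E(\val(s,i),\val(s,j))),\\
{\sf Neg}^*(\num n,p,q)&\to(\Sat(s,p)\leftrightarrow\neg\Sat(s,q)),\\
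{\sf And}^*(\num n,p,q,r)&\to(\Sat(s,p)\leftrightarrow\Sat(s,q)\wedge\Sat(s,r)),\\
{\sf Ex}^*(\num n,p,i,q)&\to(\Sat(s,p)\leftrightarrow\exists s'\approx_i s\;\Sat(s',q)),\\
{\sf Top}^*(\num n,p)&\to\Sat(s,p).
\end{align*}
\end{enumerate}
Suppose $\psi(n)$ converges to $A$. We show that $W_n$ and $A$ are mutually interpretable.

In any model of $W_n$, the starred form of every $n$-fact holds. If there are infinitely many numbers, this follows by absoluteness. Otherwise it follows from the last clause of {\sf W}1. By {\sf W}2, {\sf W}3 and induction on the subformulas of $A$, we find that $\Sat(s,p)$ holds iff $\chi_p$ is true of the objects $\val(s,i)$. So the objects form a model of $A$, and $W_n\rhd A$.

Conversely, choose $v\geq n$ so large that $\{0,\dots,v\}$ satisfies {\sf W}1. Given a model $M$ of $A$, take $\{0,\dots,v\}$ as the numbers, $M$ as the objects, and $M^{v+1}$ as the assignments. Let $\val(s,i)$ be the $i$-th coordinate of $s$. Let $\Sat(s,p)$ hold iff $p$ codes a subformula of $A$ that $s$ satisfies. This structure is given by one piecewise translation, independent of $M$. The starred relations hold only of true instances, so all axioms are satisfied. Thus $A\rhd W_n$.
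\end{proof}

\section{Fixed Points and Complemented Elements}\label{fix}

In this section, $L$ is a precomplete c.e.~lattice and $C=C(0,1)$. The set of complementary pairs is c.e. So $C$ is c.e., and complements in $C$ can be found effectively.

The following is a form of Ershov's fixed point theorem.

\begin{lem}\label{fp}
Let $G(e,n)$ be partial computable, and defined for all $n$ whenever $\varphi_e$ is total. Then there is an $e$ such that $\varphi_e$ is total and, for all $n$, the codes $\varphi_e(n)$ and $G(e,n)$ name the same element.
\end{lem}

\begin{proof}
By precompleteness, take a total computable $f(e,n)$ that names the same element as $G(e,n)$ whenever the latter converges. By the Recursion Theorem, choose $e$ with $\varphi_e(n)=f(e,n)$ for all $n$.
\end{proof}

Thus we can solve infinite systems of equations in $L$, even if the equations refer to an enumeration of facts about the solution. We use this twice. The first application is in the spirit of Shepherdson's exact representation of c.e.~sets \cite{She60}.

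\begin{lem}\label{exact}
For every c.e.~ideal $X$ of $C$, there is a $w\in L$ such that $X=\{x\in C\mid x\leq w\}$.
\end{lem}

\begin{proof}
Let $g_0,g_1,\dots$ enumerate $X$. By Lemma~\ref{fp}, there is a computable sequence $(w_t)$ with
\[w_t=g_t\sqcup(\neg x_t\sqcap w_{t+1}),\]
where $x_0,x_1,\dots$ enumerates $\{x\in C\mid x\leq w_0\}$. Unfolding the equations gives
\[g_t\sqcap\neg x_0\sqcap\dots\sqcap\neg x_{t-1}\;\leq\; w_0\;\leq\; g_0\sqcup\dots\sqcup g_t\sqcup\neg x_t.\]
Every $x_i$ is below $w_0$. So the first inequality yields $g_t\leq w_0$, and the second yields $x_t\leq g_0\sqcup\dots\sqcup g_t$. Take $w=w_0$.
\end{proof}

The second application is related to Mostowski's independent formulas \cite{Mos61}. We need independence over all of $C$ at once.

\begin{lem}\label{indep}
There are $y,z\in L$ and computable sequences $(p^+_s)$ and $(p^-_s)$ in $L$ such that:
\begin{enumerate}[1.]
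\item $y\leq p_s^+\sqcup p_s^-$ and $p_s^+\sqcap p_s^-\leq z$, for all $s$;
\item if $x\in C$, if $\varepsilon$ is a sequence of $m$ signs, and if
\begin{equation}\label{viol}
x\sqcap y\sqcap p_0^{\varepsilon_0}\sqcap\dots\sqcap p_{m-1}^{\varepsilon_{m-1}}\leq z,
\end{equation}
then $x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We solve for unknowns $p^{\pm}_{s,t}$, $y_t$ and $z_t$, and put $p_s^\pm=p^\pm_{s,0}$, $y=y_0$ and $z=z_0$. Let $(x_t,\varepsilon^t)$ enumerate the pairs $(x,\varepsilon)$ with $x\in C$ that satisfy \eqref{viol}. Extend each $\varepsilon^t$ to an infinite sequence by plus signs. For a sign $\sigma$, let $c^\sigma_{s,t}$ be $1$ if $\varepsilon^t_s=\sigma$, and $0$ otherwise. By Lemma~\ref{fp}, we can arrange that
\begin{align*}
p^\sigma_{s,t}&=(x_t\sqcap c^\sigma_{s,t})\sqcup(\neg x_t\sqcap p^\sigma_{s,t+1}),\\
y_t&=x_t\sqcup((p^+_t\sqcup p^-_t)\sqcap y_{t+1}),\\
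z_t&=\neg x_t\sqcap((p^+_t\sqcap p^-_t)\sqcup z_{t+1}).
\end{align*}

Suppose $t$ is least with $x_t\neq0$. Then $p^\sigma_s=p^\sigma_{s,t}$, so $x_t\sqcap p_s^\sigma=x_t\sqcap c^\sigma_{s,t}$. Hence, for every $s$, the element $x_t$ lies below $p_s^{\varepsilon^t_s}$ and is disjoint from $p_s^+\sqcap p_s^-$. The first $t+1$ equations for $y$ and $z$ now give $x_t\leq y$ and $x_t\sqcap z=0$. By \eqref{viol}, $x_t\leq z$. So $x_t=0$, a contradiction.

Thus every $x_t$ is $0$, which is (2). With this, (1) follows by unfolding the equations for $y$ and $z$.
\end{proof}

\section{Definable Ideals}\label{ideals}

In this section and the next, we fix a precomplete c.e.~lattice $L$ and an envelope $H$ of $L$. Formulas are in the language of partial orders. In every formula about an interval $[a,b]$, all quantifiers range over $[a,b]$.

For $a<b$ in $H$ and $w\in[a,b]$, we define an ideal of $C(a,b)$ by
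\[J(w)=\{x\in C(a,b)\mid x\leq w\}.\]
Note that $J(w\sqcap w')=J(w)\cap J(w')$.

\subsection{Compact Intervals}

\begin{defn}
A non-trivial interval $[a,b]$ is \emph{compact} if $b=a\sqcup\kappa$ for some $\kappa\in L$. In that case, we put
\[L[a,b]=\{a\sqcup(x\sqcap b)\mid x\in L\}=\{a\sqcup(x\sqcap\kappa)\mid x\in L\}.\]
We name $a\sqcup(x\sqcap b)$ by the $L$-codes of $x$.
\end{defn}

\begin{lem}\label{compact}
Let $[a,b]$ be compact.
\begin{enumerate}[1.]
\item $L[a,b]$ is a precomplete c.e.~lattice.
\item $C(a,b)\subseteq L[a,b]$.
\item The ideals $J(w)$, for $w\in[a,b]$, are exactly the c.e.~ideals of $C(a,b)$. Each of them is $J(w)$ for some $w\in L[a,b]$.
\item If $c<d$ are in $L[a,b]$, then $[c,d]$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\geq a$, we have $a\sqcup(x\sqcap\kappa)\leq w$ iff $x\sqcap\kappa\leq w$. This relation is c.e.~by {\sf E}1. Since $L[a,b]$ is a homomorphic image of $L$, we get (1).

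For (2), let $u$ and $u'$ be complements in $[a,b]$. By {\sf E}2, we have $\kappa\leq y\sqcup y'$ with $y,y'\in L$, $y\leq u$ and $y'\leq u'$. Since $u\sqcap y'\leq a$, we find $u=u\sqcap(a\sqcup y\sqcup y')=a\sqcup y$.

Item (3) follows from the first sentence of this proof, (1), (2) and Lemma~\ref{exact}. For (4), write $d=a\sqcup(x\sqcap\kappa)$. Then $d=c\sqcup(x\sqcap\kappa)$.
\end{proof}

Let $[a,b]$ be compact. Apply Lemma~\ref{indep} to $L[a,b]$, and put
\[c=z,\qquad d=y\sqcup z,\qquad r(u)=c\sqcup(u\sqcap d),\qquad p_s=r(p_s^+).\]
Then $[c,d]$ is compact, and $r$ is a computable homomorphism from $C(a,b)$ to $C(c,d)$. The element $p_s$ has complement $r(p_s^-)$ in $[c,d]$. By Lemma~\ref{indep}(2):
\begin{itemize}
\item[(\dag)] for non-zero $x\in C(a,b)$, the element $r(x)$ has non-zero meet with every finite meet of elements $p_s$ or $\neg p_s$ with distinct indices.
\end{itemize}
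In particular, the elements $e_s=p_s\sqcap\neg p_0\sqcap\dots\sqcap\neg p_{s-1}$ are pairwise disjoint, and $r(x)\sqcap e_s$ is non-zero for every non-zero $x$.

We say that $\rho\in C(c,d)$ \emph{covers} $x\in C(a,b)$ if $\rho\sqcap r(x')$ is non-zero for every non-zero $x'\leq x$ in $C(a,b)$. This is a first-order relation with parameters $a,b,c,d$. For a finite join $\rho_0=\bigsqcup_l(r(x_l)\sqcap e_{s_l})$, we have:
\begin{itemize}
\item[(\ddag)] $\rho_0$ covers $\bigsqcup_l x_l$; and if some $\rho\leq\rho_0$ covers $x$, then $x\leq\bigsqcup_l x_l$.
\end{itemize}
The first part holds by (\dag). For the second, consider $x'=x\sqcap\neg\bigsqcup_l x_l$.

\subsection{Arithmetical Ideals}

\begin{thm}[Definable Ideal Theorem]\label{DIT}
For each $n\geq1$, there is a formula $\theta_n(x,a,b,\vec u)$ with the following property. If $[a,b]$ is compact, then every $\Sigma_n$-ideal of $C(a,b)$ is defined by $\theta_n$ with some parameters $\vec u$ from $[a,b]$.
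\end{thm}

\begin{proof}
We use induction on $n$, for all compact intervals simultaneously. The case $n=1$ is Lemma~\ref{compact}(3).

Let $X$ be a $\Sigma_{n+1}$-ideal, and let $x_0,x_1,\dots$ be a computable listing of $C(a,b)$. There is a $\Sigma_n$-relation $S$ such that $x_i\in X$ iff $\exists j\,\neg S(i,j)$. Take $[c,d]$, $r$ and $e_s$ as above. In $C(c,d)$, consider:
\begin{itemize}
\item the c.e.~ideal $K$ generated by all $r(x_i)\sqcap e_{\langle i,j\rangle}$;
\item the $\Sigma_n$-ideal $Y$ generated by the $e_{\langle i,j\rangle}$ such that $S(i,j)$.
\end{itemize}
Both are definable by the induction hypothesis, applied to $[c,d]$. An element of $K$ is disjoint from all members of $Y$ iff it lies below a finite join of elements $r(x_i)\sqcap e_{\langle i,j\rangle}$ with $\neg S(i,j)$. So, by (\ddag), $x\in X$ iff $x$ is covered by an element of $K$ that is disjoint from all members of $Y$. This condition is $\theta_{n+1}$.
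\end{proof}

We also need to define collections of ideals. Here the ambient interval is not assumed to be compact.

\begin{defn}
Let $a<k\leq b$. For elements of $[a,b]$, we write $w\preceq_k w_1,\dots,w_m$ if for every $x\in J(w)$ there are $y_i\in J(w_i)$ with $x\sqcap k\leq y_1\sqcup\dots\sqcup y_m$. For non-empty $S\subseteq[a,b]$, we put
\[\cl_k(S)=\{w\in[a,b]\mid w\preceq_k w_1,\dots,w_m\text{ for some }w_1,\dots,w_m\in S\}.\]
\end{defn}

\begin{thm}\label{closure}
For each $n$, there is a formula $\nu_n(w,a,b,k,\vec u)$ with the following property. If $a<k\leq b$, if $[a,k]$ is compact, and if $S$ is a non-empty $\Sigma_n$-subset of $[a,b]$, then $\cl_k(S)$ is defined by $\nu_n$ with some parameters $\vec u$ from $[a,k]$.
\end{thm}

\begin{proof}
For $w\in[a,b]$, consider the ideal
\[T(w)=\{z\in C(a,k)\mid z\leq x\text{ for some }x\in J(w)\}.\]
It is generated by the elements $x\sqcap k$ with $x\in J(w)$. So $w\preceq_k w_1,\dots,w_m$ iff $T(w)\subseteq T(w_1)\vee\dots\vee T(w_m)$.

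Let $X_i=T(w)$ if $i$ is an $H$-code of some $w\in S$, and let $X_i=\{a\}$ otherwise. Since $H$ is arithmetical, these ideals are uniformly $\Sigma_{n'}$, for an $n'$ that depends only on $n$ and $H$. Moreover, $w\in\cl_k(S)$ iff $T(w)\subseteq X_0\vee\dots\vee X_m$ for some $m$.

Take $[c,d]$, $r$ and $e_s$ for the interval $[a,k]$. In $C(c,d)$, let $U$ be the ideal generated by the $e_i$. Let $R$ be the ideal generated by the $r(z)\sqcap e_i$ with $z\in X_i$. Both are defined by $\theta_{n'}$. We claim that $w\in\cl_k(S)$ iff
\[\exists u\in U\;\forall z\in T(w)\;\exists\rho\in R\;(\rho\leq u\text{ and }\rho\text{ covers }z).\]
If $T(w)\subseteq X_0\vee\dots\vee X_m$, take $u=e_0\sqcup\dots\sqcup e_m$ and use (\ddag). Conversely, given $u$, choose $m$ with $u\leq e_0\sqcup\dots\sqcup e_m$. Every $\rho\in R$ below $u$ lies below $\bigsqcup_{i\leq m}(r(z_i)\sqcap e_i)$ for some $z_i\in X_i$. By (\ddag), $T(w)\subseteq X_0\vee\dots\vee X_m$.
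\end{proof}

\section{Coding Arithmetic}\label{coding}

Fix a computable undirected graph $\Gamma$ on $\omega$ in which a copy of $\N$ is definable without parameters, on a definable set of vertices \cite[Section 5.5]{Hod93}. It has infinitely many edges. Also fix an effectively inseparable pair $(A_0,A_1)$ of c.e.~sets.

\subsection{Inseparable Intervals}

\begin{defn}
A compact interval $[a,b]$ is \emph{inseparable} if there is a computable sequence $(p_s)$ in $C(a,b)$ with $p_s=a$ for $s\in A_0$ and $p_s=b$ for $s\in A_1$.
\end{defn}

\begin{lem}\label{insep}
Every compact interval has an inseparable subinterval.
\end{lem}

\begin{proof}
Take $[c,d]$ and $(p_s)$ as in (\dag). Let $X$ be the ideal of $C(c,d)$ generated by the $p_s$ with $s\in A_0$ and the $\neg p_s$ with $s\in A_1$. It is c.e., and it is proper by (\dag). By Lemma~\ref{compact}(3), $X=J(w)$ for some $w\in L[c,d]$. Then $w<d$, and the elements $p_s\sqcup w$ show that $[w,d]$ is inseparable.
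\end{proof}

\subsection{The Graph}

\begin{defn}\label{graph}
Let $a<b$, let $N_1,N_2\subseteq[a,b]$, and let $\delta\in[a,b]$.
\begin{itemize}
\item An element $w\in[a,b]\setminus N_1$ is a \emph{vertex} if $u\sqcap u'\notin N_1$ for all $u,u'\in[a,w]\setminus N_1$.
\item For vertices, $w\sim w'$ iff $w\sqcap w'\notin N_1$.
\item Vertices $w\not\sim w'$ are \emph{adjacent} if, for all vertices $u\sim w$ and $u'\sim w'$, there is an $x\in J(\delta)$ such that, for all $y\in C(a,b)$,
\[u\sqcap x\sqcap y\notin N_2\quad\text{or}\quad u'\sqcap x\sqcap\neg y\notin N_2.\]
\end{itemize}
If $\sim$ is an equivalence relation, then $G(N_1,N_2,\delta)$ is the resulting graph on its classes.
\end{defn}

In the intended case, each vertex is a limit of points that lie over points of the Stone space of $C(a,b)$. Two vertices are adjacent when they are approached over the same points. Coding of this kind recalls Rubin's work on Boolean algebras with a distinguished subalgebra \cite{Rub76}.

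\begin{thm}\label{exist}
There is a number $n_0$ with the following property. Let $[a,b]$ be inseparable, and let $k_0\in L[a,b]$ with $k_0>a$. Then there are $\delta\in[a,b]$ and non-empty $\Sigma_{n_0}$-sets $N_1,N_2\subseteq[a,b]$ such that $\cl_{k_0}(N_1)=N_1$, $\cl_{k_0}(N_2)=N_2$, and $G(N_1,N_2,\delta)\cong\Gamma$.
\end{thm}

\begin{proof}
Write $B=C(a,b)$, and let $\mc I$ be the distributive lattice of c.e.~ideals of $B$. Put $Z=\{x\in B\mid x\sqcap k_0=a\}$. This is a proper c.e.~ideal, and
\begin{equation}\label{modZ}
w\preceq_{k_0}w_1,\dots,w_m\quad\text{iff}\quad J(w)\subseteq J(w_1)\vee\dots\vee J(w_m)\vee Z.
\end{equation}

\medskip\noindent\emph{Step 1: Splitting.}
For $x\in B$, the c.e.~sets $\{s\mid x\sqcap p_s\in Z\}$ and $\{s\mid x\sqcap\neg p_s\in Z\}$ contain $A_0$ and $A_1$, respectively. They are disjoint if $x\notin Z$. A total productive function for $(A_0,A_1)$ therefore gives a computable map $h:B\to B$ on codes such that
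\[x\notin Z\quad\text{implies}\quad x\sqcap h(x)\notin Z\text{ and }x\sqcap\neg h(x)\notin Z.\]
By repeated splitting, we obtain a computable sequence $\beta_0,\beta_1,\dots$ of pairwise disjoint elements of $B\setminus Z$. Choose $\delta$ such that $J(\delta)$ is the ideal that they generate.

\medskip\noindent\emph{Step 2: Disjoint ideals with common limit points.}
Effectively list all triples $(i,j,x)$ with $i,j\in\omega$ and $x\in B$. Put $\rho_0=b$. If the $t$-th triple is $(i,j,x)$, put
\[x_t=x\sqcap\beta_i\sqcap\rho_t,\qquad f_t=x_t\sqcap h(x_t),\qquad \rho_{t+1}=\rho_t\sqcap\neg f_t,\]
and enumerate $f_t$ as a generator of the ideal $Y_j$. The $f_t$ are pairwise disjoint. So the $Y_j$ are c.e.~ideals with pairwise trivial intersections.

By induction on $t$, we have $\beta_i\sqcap\rho_t\notin Z$ for all $i$. Indeed, stage $t$ affects only the $\beta_i$ named in its triple. If $x_t\in Z$, it removes an element of $Z$. Otherwise $x_t\sqcap\neg h(x_t)$ remains.

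Choose an ultrafilter $\mathfrak p_i$ of $B$ that is disjoint from $Z$ and contains $\beta_i$ and every $\rho_t$. Let $x\in\mathfrak p_i$, and let $t$ be the stage for $(i,j,x)$. Then $x_t\in\mathfrak p_i$, so $f_t\notin Z$. Thus $Y_j\cap J(x)\not\subseteq Z$.

By the prime filter theorem, there is therefore a prime filter $\mc F_{ij}$ of $\mc I$ that omits $Z$ and contains $Y_j$ and every $J(x)$ with $x\in\mathfrak p_i$. It follows that
\begin{equation}\label{filters}
Y_l\in\mc F_{ij}\text{ iff }l=j,\qquad\text{and, for }x\in B,\quad J(x)\in\mc F_{ij}\text{ iff }x\in\mathfrak p_i.
\end{equation}

\medskip\noindent\emph{Step 3: Limits.}
Choose an infinite $I\subseteq\omega$ that is cohesive for the countably many sets $\{i\mid X\in\mc F_{ij}\}$, where $X\in\mc I$ and $j\in\omega$. That is, each of these sets contains either finitely many or all but finitely many members of $I$. Then
\[\mc F_j=\{X\in\mc I\mid X\in\mc F_{ij}\text{ for all but finitely many }i\in I\}\]
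is a prime filter. It omits $Z$, and it contains $Y_l$ iff $l=j$.

Partition $I$ into infinite sets $I_\gamma$, one for each edge $\gamma$ of $\Gamma$. Call $(i,j)$ \emph{active} if $i\in I_\gamma$ for an edge $\gamma$ with endpoint $j$. Define
\begin{align*}
N_1&=\{w\in[a,b]\mid J(w)\notin\mc F_j\text{ for all }j\},\\
N_2&=\{w\in[a,b]\mid J(w)\notin\mc F_{ij}\text{ for all active }(i,j)\}.
\end{align*}
Both sets contain $a$. Both are closed under $\cl_{k_0}$, by \eqref{modZ} and the primeness of the filters.

Inclusion between c.e.~ideals is $\Pi_2$ in their indices. The usual step-by-step constructions of ultrafilters, prime filters and cohesive sets are uniform, and each needs a fixed finite number of Turing jumps. An index for $J(w)$ can be computed from a code of $w$. So we can make $N_1$ and $N_2$ $\Sigma_{n_0}$, for an $n_0$ independent of $a$, $b$ and $k_0$.

\medskip\noindent\emph{Step 4: Vertices.}
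Choose $w_j$ with $J(w_j)=Y_j$. If $J(w)$ belongs to $\mc F_j$ and $\mc F_l$ with $j\neq l$, then $w\sqcap w_j$ and $w\sqcap w_l$ show that $w$ is not a vertex. If $J(w)$ belongs to exactly one $\mc F_j$, then $w$ is a vertex, since $\mc F_j$ is a filter. Hence $\sim$ is an equivalence relation, and the $w_j$ form a system of representatives.

\medskip\noindent\emph{Step 5: Edges.}
Suppose $\gamma=\{j,l\}$ is an edge of $\Gamma$. Let $u\sim w_j$ and $u'\sim w_l$. Since $I_\gamma$ is infinite, there is an $i\in I_\gamma$ with $J(u)\in\mc F_{ij}$ and $J(u')\in\mc F_{il}$. Both $(i,j)$ and $(i,l)$ are active. Take $x=\beta_i$. If $y\in\mathfrak p_i$, then $u\sqcap x\sqcap y\notin N_2$. Otherwise $u'\sqcap x\sqcap\neg y\notin N_2$. So $w_j$ and $w_l$ are adjacent.

Now suppose that $j\neq l$ and that $\{j,l\}$ is not an edge. Then there is no $i$ for which $(i,j)$ and $(i,l)$ are both active. Take $u=w_j$ and $u'=w_l$, and let $x\in J(\delta)$, say $x\leq\beta_0\sqcup\dots\sqcup\beta_m$. Let $y$ be the join of those $\beta_i$ with $i\leq m$ for which $(i,j)$ is not active. We use \eqref{filters}.
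\begin{itemize}
\item If $J(u\sqcap x\sqcap y)\in\mc F_{ij'}$, then $j'=j$ and $y\in\mathfrak p_i$. So $(i,j')$ is not active.
\item If $J(u'\sqcap x\sqcap\neg y)\in\mc F_{ij'}$, then $j'=l$, $i\leq m$ and $y\notin\mathfrak p_i$. So $(i,j)$ is active, and hence $(i,j')$ is not.
\end{itemize}
Thus both elements are in $N_2$, and $w_j$ and $w_l$ are not adjacent.
\end{proof}

\subsection{Correct Parameters}

Let $a<b$, and let $\pi=(k_0,\vec u_1,\vec u_2,\delta)$ be a tuple from $[a,b]$. Let $N_i$ be the subset of $[a,b]$ defined by $\nu_{n_0}(w,a,b,k_0,\vec u_i)$. Apply the definition of $\N$ in $\Gamma$ to the graph $G(N_1,N_2,\delta)$. If this yields a structure for the language of arithmetic, we call it $\mc M_\pi$.

This structure is given by fixed formulas, and $H$ is arithmetical. Hence there is an $n_1$, independent of $a$, $b$ and $\pi$, such that the set of vertices representing values of numerals in $\mc M_\pi$ is $\Sigma_{n_1}$.

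\begin{defn}
Let $a<k\leq b$. The tuple $\pi$ is \emph{correct for $(a,b,k)$} if the following hold.
\begin{enumerate}[{\sf C}1.]
\item For all $w',w''\in[a,b]$, there is a $w\in[a,b]$ with $J(w)=J(w')\vee J(w'')$.
\item If $w',w''\in N_1$ and $w\preceq_k w',w''$, then $w\in N_1$.
\item $\sim$ is an equivalence relation, and $\mc M_\pi$ is a model of Robinson's arithmetic $\QQ$.
\item For all $\vec u$, induction holds in $\mc M_\pi$ for the set of numbers that have a representative $w$ with $\nu_{n_1}(w,a,b,k,\vec u)$.
\end{enumerate}
\end{defn}

Correctness is a first-order property.

\begin{lem}\label{standard}
If $\pi$ is correct for $(a,b,k)$ and $[a,k]$ is compact, then $\mc M_\pi\cong\N$.
\end{lem}

\begin{proof}
By {\sf C}1, {\sf C}2 and induction on $m$, if $w\preceq_k w_1,\dots,w_m$ and all $w_i$ are in $N_1$, then $w\in N_1$.

Let $S$ be the set of vertices representing values of numerals. Suppose that $w$ is a vertex with $w\preceq_k w_1,\dots,w_m$, where $w_i\in S$. By distributivity,
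\[w\preceq_k w\sqcap w_1,\dots,w\sqcap w_m.\]
Since $w\notin N_1$, some $w\sqcap w_i$ is outside $N_1$. So $w\sim w_i$, and $w\in S$.

Thus the vertices in $\cl_k(S)$ are exactly those in $S$. By Theorem~\ref{closure}, $\cl_k(S)$ is defined by $\nu_{n_1}$. By {\sf C}4, every element of $\mc M_\pi$ is the value of a numeral.
\end{proof}

For an arithmetical sentence $\varphi$, let $\Phi_\varphi(a,b)$ be the formula that says:
\begin{quote}
$a<b$, and for every $k$ with $a<k\leq b$ there is a tuple $\pi$, correct for $(a,b,k)$, such that $\mc M_\pi\models\varphi$.
\end{quote}
It can be found effectively from $\varphi$. The universal quantifier over $k$ spares us from having to define compactness.

\begin{prop}\label{key}
Let $a<b$.
\begin{enumerate}[1.]
\item Suppose there is an $x\in L$ with $x\leq b$ and $x\not\leq a$. If $\Phi_\varphi(a,b)$ holds, then $\N\models\varphi$.
\item Suppose that $[a,b]$ is inseparable, and that for every $k$ with $a<k\leq b$ there is an $x\in L$ with $x\leq k$ and $x\not\leq a$. If $\N\models\varphi$, then $\Phi_\varphi(a,b)$ holds.
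\end{enumerate}
\end{prop}

\begin{proof}
For (1), take $k=a\sqcup x$ and apply Lemma~\ref{standard}.

For (2), let $k$ be given, choose $x$, and put $k_0=a\sqcup x$. Then $k_0\in L[a,b]$, and $[a,k_0]$ is compact. Take $N_1$, $N_2$ and $\delta$ from Theorem~\ref{exist}. By Theorem~\ref{closure}, the sets $N_i=\cl_{k_0}(N_i)$ are defined by $\nu_{n_0}$. This gives a tuple $\pi$ with $\mc M_\pi\cong\N$, so {\sf C}3 and {\sf C}4 hold. Condition {\sf C}1 holds by Lemma~\ref{compact}(3). Condition {\sf C}2 holds because $k_0\leq k$, so that $\preceq_k$ implies $\preceq_{k_0}$.
\end{proof}

\section{The Theories of the Degree Structures}\label{degrees}

The theory of an arithmetically presented structure is many-one reducible to true arithmetic. Sentences can be padded, so many-one reductions between complete theories can be made one-one. By Myhill's theorem, it therefore suffices in each case to reduce true arithmetic to the theory in question.

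\subsection{Dense Envelopes}

\begin{thm}\label{abstract}
Let $H$ be a dense envelope of a precomplete c.e.~distributive lattice. Then the theory of every non-trivial interval of $H$ is computably isomorphic to true arithmetic.
\end{thm}

\begin{proof}
Let $u<v$. We show that $\N\models\varphi$ iff $[u,v]\models\exists a\,\exists b\,\Phi_\varphi(a,b)$. The formula $\Phi_\varphi(a,b)$ has the same meaning in $[u,v]$ as in $H$, since its quantifiers range over $[a,b]$.

From right to left, use {\sf E}3 and Proposition~\ref{key}(1). Conversely, by {\sf E}3, the interval $[u,v]$ has a compact subinterval. By Lemma~\ref{insep}, it has an inseparable one. Now use {\sf E}3 and Proposition~\ref{key}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, items 1, 2, 4 and 5]
Items (1) and (2) follow from Theorem~\ref{precomplete}, Example~\ref{envelopes} and Theorem~\ref{abstract}. Item (4) follows in the same way, since $\Sigma_n/T$ is precomplete.

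For (5), we use the Orey--H\'ajek characterization in the following form \cite[Chapter 6]{Lin97}: if $U$ and $V$ are c.e.~extensions of $\PA$ in the language of arithmetic, then $U\rhd V$ iff $U$ proves every $\Pi_1$-theorem of $V$. The lattice of $\Pi_1$-sentences over $T$, with stronger sentences higher, is isomorphic to $\Sigma_1/T$ by negation. So $\mathbb D_T$ is isomorphic to the lattice of c.e.~ideals of $\Sigma_1/T$, which is a dense envelope.
\end{proof}

\begin{cor}
Let $T$ be an elementarily presented extension of $\EA$, with provability predicate $\Box$, such that $T\nvdash\Box\bot$. Then the theory of the diagonalizable algebra of $T$ is computably isomorphic to true arithmetic.
\end{cor}

\begin{proof}
By the Friedman--Goldfarb--Harrington theorem \cite{Vis05}, for every $\Sigma_1$-sentence $\sigma$ there is a $\chi$ with $\EA\vdash\Box\chi\leftrightarrow(\sigma\vee\Box\bot)$. So the range of $\Box$ is the non-trivial interval $[\Box\bot,\top]$ of $\Sigma_1/T$. This range is definable in the algebra.
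\end{proof}

\begin{rem}
In Theorem~\ref{abstract}, precompleteness cannot be weakened to effective inseparability of $0$ and $1$. The Lindenbaum algebra of $\PA$ has the latter property. It is an atomless Boolean algebra, so its theory is decidable.
\end{rem}

\subsection{Global Interpretability}

We now take $L=\Df$ and $H=\Dg$. Here {\sf E}3 fails, since $a<b$ is compatible with $a$ locally interpreting $b$. We need a first-order way to avoid such intervals.

Following \cite{KV23}, call a theory a \emph{globalizer} if it interprets every c.e.~theory that it locally interprets. We use two classical facts.
\begin{itemize}
\item Every c.e.~extension of $\PA$ in the language of arithmetic is a globalizer (Orey \cite{Ore61}). In these theories, pieces, tuples and parameters can be eliminated from interpretations by pairing and the least number principle.
\item For every c.e.~theory $U$, we have $(\PA+{\sf Con}(U))\rhd U$ (Feferman \cite{Fef60}).
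\end{itemize}
So every consistent theory lies below a consistent globalizer.

\begin{lem}\label{avoid}
Let $a$ be the degree of $\PA$, and let $a\leq g<1$. Then there is a $b>a$ such that $b\not\leq g$ and $[a,b]$ is inseparable.
\end{lem}

\begin{proof}
Define a partial computable function $h(e,s)$ by running three searches in parallel. They look for $s\in A_0$, for $s\in A_1$, and for evidence that $\varphi_e(0)$ converges to a code of an element of $L$ below $g$. The value is $0$, $1$ or $0$, according to which search succeeds first.

By Rosser separation, we can compute sentences $\chi_{e,s}$ such that $\QQ\vdash\chi_{e,s}$ if $h(e,s)=0$, and $\QQ\vdash\neg\chi_{e,s}$ if $h(e,s)=1$. Let $P_{e,s}$ and $P'_{e,s}$ be the degrees of $\QQ+\chi_{e,s}$ and $\QQ+\neg\chi_{e,s}$. Then $P_{e,s}\sqcap P'_{e,s}\leq a$. Moreover, $P_{e,s}\sqcup P'_{e,s}=1$ whenever $h(e,s)$ converges.

By Lemma~\ref{fp}, there is an $e$ such that the elements $y_t\in L$ named by $\varphi_e(t)$ satisfy
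\[y_t=\begin{cases}1&\text{if the third search succeeds within $t$ steps,}\\(P_{e,t}\sqcup P'_{e,t})\sqcap y_{t+1}&\text{otherwise.}\end{cases}\]
Suppose $y_0\leq g$. Then the third search succeeds, so $h(e,s)$ converges for all $s$, and $y_t=1$ for some $t$. Unfolding the equations gives $y_0=1$, contradicting $g<1$.

So $y_0\not\leq g$, and the third search never succeeds. Hence $y_0\leq P_{e,s}\sqcup P'_{e,s}$ for all $s$, and $h(e,s)=i$ for $s\in A_i$. Put $b=a\sqcup y_0$. Then $p_s=a\sqcup(P_{e,s}\sqcap b)$ has complement $a\sqcup(P'_{e,s}\sqcap b)$ in $[a,b]$. If $s\in A_0$, then $P_{e,s}\leq a$, so $p_s=a$. If $s\in A_1$, then $P'_{e,s}\leq a$, so $p_s=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item 3]
We show that $\N\models\varphi$ iff $\Dg$ satisfies
\[\exists a<1\;\forall g\;\bigl(a\leq g<1\to\exists b\,(b\not\leq g\wedge\Phi_\varphi(a,b))\bigr).\]

Suppose $\varphi$ is true, and let $a$ be the degree of $\PA$. Given $g$, take $b$ from Lemma~\ref{avoid}. Since $\PA$ is a globalizer, every $k>a$ lies above a finite theory that is not below $a$. So $\Phi_\varphi(a,b)$ holds by Proposition~\ref{key}(2).

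Conversely, suppose the displayed sentence holds with witness $a$. Let $g$ be the degree of a consistent globalizer above $a$, and take the corresponding $b$. Since $b\not\leq g$, there is a finite theory $x\leq b$ with $x\not\leq g$. Then $x\not\leq a$. By Proposition~\ref{key}(1), $\varphi$ is true.
\end{proof}

\begin{rem}
Suppose $u<v$ in $\Dg$, and $u$ does not locally interpret $v$. Then $[u,v]$ has a compact subinterval. By Lemma~\ref{insep} and Theorems~\ref{exist} and~\ref{closure}, $\N$ is interpretable in $[u,v]$ with parameters. So the theory of $[u,v]$ is undecidable.
\end{rem}

\begin{prob}
Our argument says nothing about an interval of $\Dg$ whose endpoints are mutually locally interpretable. Which of these intervals have undecidable theories?
\end{prob}

\section{Conclusions}

The paper rests on two general results.
\begin{itemize}
\item \emph{Certified computations.} The degrees of finitely axiomatized theories are precomplete (Theorem~\ref{precomplete}). Self-referential constructions can therefore be carried out directly on degrees, with no base theory.
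\item \emph{Arithmetic in precomplete lattices.} In a precomplete c.e.~distributive lattice, every arithmetical ideal of complemented elements of an interval is definable (Theorem~\ref{DIT}). Every non-trivial interval has a theory as complex as true arithmetic (Theorem~\ref{abstract}).
\end{itemize}
Together, they determine the complexity of $\Df$, $\Dl$, $\Dg$ and $\mathbb D_{\PA}$ (Theorem~\ref{main}). The coding does not identify any particular theory, and so it leaves the following open.

\begin{prob}
Does $\Df$ have a non-trivial automorphism? Is the degree of $\QQ$ definable in it?
\end{prob}

\end{document}
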